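# Exact Fréchet Queries Beyond Constant Curve Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider exact range searching and nearest-neighbor searching under the continuous Fréchet distance. The input is a set of $n$ curves with $m$ vertices in $\mathbb R^d$, for fixed $d$, and a query curve has $k\le m$ vertices. Known exact structures are designed for constant $k$ or $m$. We show that the complexity of the problem is governed by $\Lambda=k\log(2m/k)$.

For every $\varepsilon>0$, we answer exact nearest-neighbor queries in time $O(2^{\varepsilon\Lambda}\log^2 n)$ after $(n2^\Lambda)^{O(1)}$ preprocessing. The exponent of $n$ is independent of $k$ and $m$. Thus polynomial preprocessing and query time $O(n^\varepsilon)$ are possible whenever $\Lambda=O(\log n)$, in particular for curves with $c\log n$ vertices for every constant $c$. Under the Orthogonal Vectors Hypothesis, this threshold is sharp. For curves of logarithmic complexity, we also prove that the batched exact problem with real coordinates is equivalent to Orthogonal Vectors. Finally, we show unconditionally that range reporting in truly sublinear time on a pointer machine needs space $n\cdot2^{\Omega(\Lambda)}$, already for time series.

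## 1 Introduction

In the *Fréchet queries problem*, we store $n$ polygonal curves so that those within a given Fréchet distance of a query curve can be found without examining all of them. Blank and Driemel [6] showed that, for time series with a constant number of vertices, this problem is closely tied to rectangle stabbing. They restricted attention to constant complexity in view of conditional lower bounds for longer curves [7]. This leaves a basic question: how long can the curves be before exact searching becomes intractable?

We answer this question in every fixed dimension $d$. For input curves with $m$ vertices and queries with $k\le m$ vertices, the relevant quantity is
$$\Lambda=k\log_2(2m/k)\ \ge\ k .$$
This is roughly the number of bits needed to describe an alignment of the two curves.

**Previous work: Exact setting.** For planar curves, Afshani and Driemel [1] obtained space $n(\log\log n)^{O(m^2)}$ and query time $\sqrt n\log^{O(m^2)}n$, plus the output size. They also proved pointer-machine lower bounds.

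For time series with constant $k$ and $m$, Blank and Driemel [6] obtained space $O(n\log^{k-2}n)$ and query time $O(\log^{k-1}n)$, plus the output size. Their query runs through $\binom{k+m-4}{k-2}$ separate structures. This number exceeds $n$ already for $k=m=\log n$.

Cheng and Huang [13] treated all dimensions using arrangements of algebraic surfaces. For fixed $d$, their query time is $k^{O(1)}\log(nm)$. Their space is $(nm)^{O(k^2)}$ for range searching and $(nm)^{\mathrm{poly}(k)}$ for nearest neighbors. These bounds are polynomial only for constant $k$.

**Previous work: Approximate setting.** Bringmann, Driemel, Nusser and Psarros [7] gave a $(1+\varepsilon)$-approximate structure for time series with space $n\cdot O(m/(k\varepsilon))^k$ and query time $O(k2^k)$. This query time is not sublinear once $k\ge\log n$. Under the Orthogonal Vectors Hypothesis (OVH), they ruled out polynomial preprocessing with query time $O(n^{1-\delta})$ in two settings where $\Lambda$ is a large multiple of $\log n$. Their lower bounds hold even for approximate queries.

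In higher dimensions, the known $(1+\varepsilon)$-approximate structures either use space $(nm/\varepsilon)^{O(k)}$ or more [12], or depend on the geometric extent of the curves [14, 16].

**Our results.** Section 2 defines the problem, and Section 3 states the tools we use. Section 4 contains the lower bounds. Sections 5 and 6 decompose the Fréchet predicate into local pieces, and Sections 7 and 8 use this decomposition.

1. *A sharp threshold* (Theorems 14 and 6). With $(n2^\Lambda)^{O(1)}$ preprocessing, exact emptiness queries take time $O(2^{\varepsilon\Lambda}\log n)$, and exact nearest-neighbor queries take time $O(2^{\varepsilon\Lambda}\log^2n)$. The radius is part of the query, and the coordinates are arbitrary reals. For $\Lambda=O(\log n)$, this gives polynomial preprocessing and query time $O(n^\varepsilon)$. For $\Lambda=\omega(\log n)$ and $m\le n^{o(1)}$, OVH excludes polynomial preprocessing with query time $O(n^{1-\delta})$. To our knowledge, the upper bound was not known even for $(1+\varepsilon)$-approximate queries.

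2. *Counting and reporting* (Theorem 15). For every $1\le h\le k$, we obtain space $n^{O(k/h)}m^{O(k)}$ and query time $k^{O(h)}\log(nm)$, plus $O(1)$ per reported curve. The case $h=1$ already lowers the exponent in [13] from $O(k^2)$ to $O(k)$.

3. *The space needed for sublinear queries* (Corollary 16 and Theorem 7). For $\Lambda=o(\log n)$, space $O(n^{1+\varepsilon})$ suffices for truly sublinear nearest-neighbor queries. For reporting on a pointer machine, with $k\ge4$, $k^2\le m\le n$ and $m^k\le n^{O(1)}$, the space lies between $n\,m^{\Omega(k)}$ and $n^{1+\varepsilon}m^{O(k)}$.

4. *An equivalence* (Theorem 17). Deciding whether two sets of curves with $O(\log n)$ vertices contain a close pair is truly subquadratic if and only if OVH is false.

Recent preprints report a refutation of the Exponential Time Hypothesis (see [17]), which removes the usual evidence for OVH. We know of no refutation of OVH itself. Only Theorem 6 assumes it.

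Our approach has two steps. First, we fix only a sparse *skeleton* of the matching. There are $O(2^{\varepsilon\Lambda})$ skeletons, and each turns the Fréchet predicate into a conjunction of conditions on constantly many query vertices. Second, we round the query adaptively. When $k=m=\Theta(\log n)$, each rounding keeps only $O(1)$ bits per vertex, so the answers can be tabulated. Curves for which the rounding is too coarse are handled recursively.

Several ingredients come from earlier work:

- The recursion is a multi-level cutting tree [10, 15], analyzed by counting lattice paths as in [18].
- Chan [8] used such counting, together with rounding of real coordinates, for orthogonal range searching in dimension $c\log n$.
- Blocks of the free space diagram appear in [3].
- Guessing a short summary and checking it block by block is the method of Chen and Williams [11] for reductions to Orthogonal Vectors.

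## 2 Problem Definition

A curve $s=\langle s_1,\dots,s_m\rangle$ is the piecewise linear interpolation of its vertices $s_j\in\mathbb R^d$. The Fréchet distance $d_F(q,s)$ is the infimum, over continuous non-decreasing traversals of both curves from start to end, of the largest Euclidean distance between the two current points. Repeating the last vertex does not change a curve, so $k$ and $m$ may be read as upper bounds.

**Problem 1 (Fréchet queries).** Preprocess a set $S$ of $n$ curves with $m$ vertices, given an integer $2\le k\le m$. A query consists of a curve $q$ with $k$ vertices and a radius $\rho\ge0$. An *emptiness* query returns an element of $\{s\in S: d_F(q,s)\le\rho\}$ or states that there is none. A *counting* query returns the size $\mathrm{out}$ of this set, and a *reporting* query lists it. A *nearest-neighbor* query has no radius and returns a closest curve and its distance.

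**Example 2.** Two phenomena make the problem difficult.

First, long curves encode sets. The time series $\langle0,5,4,13,12,16\rangle$ is within distance $1$ of $\langle0,14,11,16\rangle$ but not of $\langle0,10,7,16\rangle$. The query asks whether the input steps backward at a given height.

Second, exact answers cannot simply be tabulated. By [6], the problem contains rectangle stabbing in dimension $\lfloor k/2\rfloor$. A grid of slabs therefore gives $(n/k)^{\Omega(k)}$ different query results, which is superpolynomial for $k=\log n$.

Logarithms are binary. Hidden constants may depend on $d$ and on fixed parameters such as $\varepsilon$ and $c$, but never on $n$, $k$, $m$ or $h$. All algorithms are deterministic. They run on a real RAM without the floor function, on which roots of constant-degree polynomials can be found in constant time.

For statements involving OVH we use a more restrictive model. It is a word RAM that accesses real inputs only through sign tests of constant-degree polynomials in constantly many input numbers. On small integer inputs, this is the ordinary word RAM.

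## 3 Data Structure Techniques

**Cuttings.** A hyperplane *crosses* a set if it meets the set without containing it.

**Lemma 3 (Chazelle [10]).** For fixed $D$ there is a constant $C_D$ with the following property. Given a multiset of $N$ hyperplanes in $\mathbb R^D$ and $x\ge2$, one can partition $\mathbb R^D$ into at most $C_Dx^D$ relatively open, possibly unbounded simplices, each crossed by at most $N/x$ of the hyperplanes. The partition can be computed in time $(N+1)x^{O(1)}$, together with a structure of size $O(x^D)$ that locates a point with $O(\log x)$ linear sign tests.

For constant $x$, the construction has constantly many refinement rounds and works in the restricted model.

**Sign conditions.** We use quantifier elimination over the reals and the following bound.

**Lemma 4 ([5]).** A set of $N$ polynomials of constant degree in $v$ real variables realizes at most $(2N)^{O(v)}$ sign vectors. They can be listed in time $(2N)^{O(v)}$.

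**Orthogonal Vectors.** The OV problem asks whether two sets of $n$ Boolean vectors contain an orthogonal pair, one vector from each set. OVH states that for every $\delta>0$ there is a $c$ such that OV in dimension $c\log n$ cannot be solved in time $O(n^{2-\delta})$.

**Pointer machines.** In this model [9], a data structure is a rooted directed graph of out-degree at most two, and each node refers to at most one input curve. A query explores the graph from the root and must visit a node of every curve it reports. Space is the number of nodes, and query time is at least the number of visited nodes.

## 4 Lower Bounds

Both lower bounds use time series and $\rho=1$, so they hold in every dimension. We encode set containment. The idea of spending query vertices only on the elements of a sparse set is due to Bringmann et al. [7].

Let $A=\{a_1<\dots<a_x\}$ and $U=\{u_1<\dots<u_y\}$ be subsets of $\{1,\dots,M\}$. Define
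$$s(A)=\langle0,\ 4a_1+1,\ 4a_1,\ \dots,\ 4a_x+1,\ 4a_x,\ 4M+4\rangle,$$
$$q(U)=\langle0,\ 4u_1+2,\ 4u_1-1,\ \dots,\ 4u_y+2,\ 4u_y-1,\ 4M+4\rangle .$$

**Lemma 5.** We have $d_F(q(U),s(A))\le1$ if and only if $U\subseteq A$.

*Proof.* Suppose the distance is at most $1$, and let $u\in U$. To follow the query from $4u+2$ to $4u-1$, the curve $s(A)$ must pass downward through $4u+\frac12$. It does so only if $u\in A$.

Conversely, let $U\subseteq A$. For each $u\in U$, match the two descending edges belonging to $u$ linearly. Each remaining portion of $s(A)$ ends at its maximum and never falls more than $1$ below its running maximum. The corresponding ascending edge of $q(U)$ follows this running maximum. It has an excess length of at most $1$ at either end, which it traverses while $s(A)$ waits. ∎

The next theorem extends the argument of [7] to all ways in which $\Lambda$ can grow.

**Theorem 6.** Let $k\le m\le n^{o(1)}$ be efficiently computable functions of $n$ with $\Lambda=\omega(\log n)$. Under OVH, there is no $\delta>0$ for which emptiness queries can be answered in time $O(n^{1-\delta})$ after polynomial preprocessing.

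*Proof.* Suppose such a structure exists, with $\delta<1$ and preprocessing time $O(n^a)$, where $a\ge2$. Take an OV instance with $N$ vectors per set in dimension $c\log N$. Split the first set into groups of size $n=\lceil N^{1/(2a)}\rceil$. The dimension is then $E=O(\log n)$.

The assumptions imply $k\to\infty$. Split the coordinates into $\kappa=\lfloor k/8\rfloor$ blocks of length $\lceil E/\kappa\rceil$, padding with zeros. The universe consists of all pairs of a block and a bit pattern.

A vector of the first set becomes the set $A$ of pairs whose pattern is orthogonal to the vector on that block. A vector of the second set becomes the set $U$ of its own $\kappa$ patterns. The vectors are orthogonal exactly when $U\subseteq A$.

For large $n$, we have $2\kappa+2\le k$ and $E/\kappa\le\frac12\log(2m/k)$. Hence
$$2|A|+2\le4\kappa\sqrt{2m/k}+2\le m/\sqrt2+2\le m .$$
By Lemma 5, querying every group with every vector solves OV in time
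$$O\big((N/n)(n^a+Nn^{1-\delta})\big)=O\big(N^{3/2}+N^{2-\delta/(2a)}\big).$$
The exponent does not depend on $c$, contradicting OVH. ∎

For the unconditional bound we use Chazelle's counting method [9] on random sets. Afshani and Nielsen [2] used a similar approach for document indexing.

**Theorem 7.** Fix $0<\varepsilon<1$ and $c>0$. Let $4\le k\le m\le n$ and $k\le c\log n$. Every pointer-machine structure with reporting time $O(n^{1-\varepsilon}+\mathrm{out})$ needs space $\Omega(n)\cdot2^{\Omega(\Lambda)}$. For constant $k$, it needs space $\Omega(n\,m^{\lfloor k/2\rfloor-1})$.

*Proof.* Let $n$ be large and $C=\lceil16/\varepsilon\rceil$. Consider integers $\kappa\ge1$ and $w\ge C$ with
$$2\kappa+2\le k,\qquad 2\kappa w+2\le m,\qquad \kappa\le\tfrac\varepsilon4\log n .$$
Put $g=\lceil n^{\varepsilon/(4\kappa)}\rceil$, so that $n^{\varepsilon/4}\le g^\kappa\le n^{\varepsilon/2}$.

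The universe has $\kappa$ groups of $gw$ elements. Each of the $n$ input sets independently takes $w$ uniformly random elements from every group. The queries are all sets with one element per group. We encode both by Lemma 5.

Let $y=2+\lceil C\kappa\log w/\log n\rceil=O(\log n)$. The probability that some $y$ input sets share $C\kappa$ elements is at most
$$n^y\binom{\kappa gw}{C\kappa}g^{-C\kappa y}\le n^yw^{C\kappa}g^{-C\kappa(y-1)}\le n^y\,n^{y-2}\,n^{-4(y-1)}\le n^{-2}.$$
Two input sets coincide with probability at most $n^2g^{-w\kappa}\le n^{-2}$. Fix an input for which neither event occurs. By the AM–GM inequality, any $y$ curves are reported together by at most $C^\kappa$ queries.

The total output of all queries is $nw^\kappa$. Queries with output below $n^{1-\varepsilon}$ contribute at most $(gw)^\kappa n^{1-\varepsilon}\le nw^\kappa/2$.

Any other query explores a rooted tree with at most $c_0\,\mathrm{out}$ nodes, for a constant $c_0$. Choose one node for each reported curve, order these nodes by first appearance in a walk around the tree, and form consecutive groups of $y$. There are at least $\mathrm{out}/(2y)$ groups, and the walk has length at most $2c_0\,\mathrm{out}$. So at least $\mathrm{out}/(4y)$ groups each lie in a subtree with at most $8c_0y+1$ nodes.

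If the structure has $Z$ nodes, it has at most $Z\,2^{O(y)}$ such subtrees. These contain at most $Z\,2^{O(y)}$ sets of $y$ curves. Therefore $Z\,2^{O(y)}C^\kappa\ge nw^\kappa/(8y)$, which gives
$$Z\ge\Omega(n)\cdot\big(w^{1-O(1/\log n)}/C\big)^\kappa. \tag{1}$$

We may assume that $m$ exceeds a suitable constant, since otherwise the trivial bound $Z\ge n$ suffices. Set $w=\lfloor(m-2)/(2\kappa)\rfloor$.

For constant $k$, take $\kappa=\lfloor k/2\rfloor-1$. Since $w\le n$, inequality (1) gives $Z=\Omega(nm^\kappa)$.

In general, take
$$\kappa=\min\big\{\lfloor k/2\rfloor-1,\ \lfloor\tfrac\varepsilon4\log n\rfloor,\ \lfloor(m-2)/(2C^4)\rfloor\big\}=\Omega(k).$$
Then $w\ge\max\{C^4,\lfloor m/k\rfloor\}$, and (1) gives $Z\ge\Omega(n)\,w^{\kappa/2}=\Omega(n)\,2^{\Omega(\Lambda)}$. ∎

## 5 Predicates for the Fréchet Distance

The free space diagram has a cell $(i,j)$ for each pair of edges $\overline{q_iq_{i+1}}$ and $\overline{s_js_{j+1}}$. A *side* is the common boundary of two adjacent cells.

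- The side from $(i-1,j)$ into $(i,j)$ pairs the vertex $q_i$ with the edge $\overline{s_js_{j+1}}$. We call it a *$q$-side*.
- The side from $(i,j-1)$ into $(i,j)$ pairs the vertex $s_j$ with the edge $\overline{q_iq_{i+1}}$.

If a side $\sigma$ pairs a vertex $a$ with an edge $\overline{uv}$, its *free interval* is
$$F(\sigma)=\{\lambda\in[0,1]:\|(1-\lambda)u+\lambda v-a\|\le\rho\}.$$
This interval is closed and possibly empty.

A *route* is the sequence of sides crossed by a sequence of cells in which each step increases one index by one. It is *complete* if it leads from $(1,1)$ to $(k-1,m-1)$. Consecutive sides are *parallel* if they are opposite sides of a cell; they then have the same edge. A *run* is a maximal sequence of consecutive parallel sides. A *marking* of a route chooses $\lambda_u\in F(\sigma_u)$ for every side $\sigma_u$, non-decreasingly along each run.

The following is the free-space criterion of Alt and Godau. The marks are the points where a monotone path crosses the sides, and convexity of the free space within a cell lets us join consecutive marks.

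**Lemma 8 (Alt and Godau [4]).** We have $d_F(q,s)\le\rho$ if and only if $\|q_1-s_1\|\le\rho$, $\|q_k-s_m\|\le\rho$, and some complete route has a marking.

**Observation 9.** A sequence of non-empty closed intervals has a non-decreasing selection if and only if each left endpoint is at most every later right endpoint. In that case, the running maximum of the left endpoints is such a selection.

An *elementary test* is one of the following:

- a test $\|q_i-s_j\|\le\rho$;
- a test whether a free interval is empty;
- a comparison between endpoints of two free intervals with the same edge.

These tests are variants of the predicates in [1, 13].

**Lemma 10.** There are constants $D,\nu$, depending only on $d$, and a polynomial map $\varphi:\mathbb R^{2d+1}\to\mathbb R^D$ with the following property. Each pair $(s_j,s_{j'})$ defines $\nu$ affine functions on $\mathbb R^D$. Their signs at $\varphi(q_i,q_{i'},\rho)$ determine all elementary tests involving only these four vertices.

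*Proof.* There are constantly many kinds of elementary tests. Each is a first-order condition over the reals in $\rho$ and at most two vertices of each curve. By quantifier elimination, they are all determined by the signs of a fixed finite set of polynomials. Let $\varphi$ list the monomials in $(q_i,q_{i'},\rho)$ that occur. Once $s_j$ and $s_{j'}$ are substituted, each polynomial is affine in $\varphi$. ∎

For index sets $I$ and $J$, call a predicate *$(I,J)$-local* if a fixed procedure evaluates it in time $2^{O(\Lambda)}$ from these signs for $i,i'\in I$ and $j,j'\in J$. We regard the procedure as defining the predicate on all sign vectors.

There are at most $\binom{k+m}{k}=2^{O(\Lambda)}$ complete routes, and $m\le2^\Lambda$. So by Lemma 8 and Observation 9, the predicate $d_F(q,s)\le\rho$ is local when $I$ and $J$ contain all indices.

## 6 Localization of the Predicates

We now express the Fréchet predicate through local predicates with small index sets. The difficulty is that a mark can be determined by a vertex arbitrarily far back in its run. We record that vertex at each checkpoint. This is cheap, because the vertex is either recent or was already recorded at the previous checkpoint.

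Fix an integer $B\ge1$ and put $b=B\lceil m/k\rceil$.

**Definition 11 (skeleton).** Consider pairs of sides $(\beta_1,\alpha_1),\dots,(\beta_p,\alpha_p)$ with $0\le p\le3k/B$. Let $c_t$ be the cell entered through $\beta_t$, and put $c_0=(1,1)$ and $c_{p+1}=(k-1,m-1)$. Let $\Gamma_t$ be the rectangle of cells spanned by $c_{t-1}$ and $c_t$. The sequence is a *skeleton* if:

1. $c_t-c_{t-1}\in[0,B]\times[0,b]$ for $1\le t\le p+1$;
2. each $\beta_t$ lies between two cells of $\Gamma_t$;
3. each $\alpha_t$ has the same edge as $\beta_t$, and either lies between two cells of $\Gamma_t$ or, for $t>1$, equals $\alpha_{t-1}$.

A skeleton defines predicates $\Phi_1,\dots,\Phi_{p+1}$. The predicate $\Phi_t$ says that there is a marked route satisfying two conditions.

- It begins with $\beta_{t-1}$, marked by $\min F(\alpha_{t-1})$. For $t=1$, it instead starts in $c_0$, and $\|q_1-s_1\|\le\rho$.
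- It ends with $\beta_t$, marked by $\min F(\alpha_t)$. For $t=p+1$, it instead ends in $c_{p+1}$, and $\|q_k-s_m\|\le\rho$.

If a required minimum does not exist, $\Phi_t$ is false. The set of skeletons depends only on $k$, $m$ and $B$.

**Lemma 12.**

(a) We have $d_F(q,s)\le\rho$ if and only if, for some skeleton, all $\Phi_t$ are true.

(b) Each $\Phi_t$ is $(I_t,J_t)$-local, with $|I_t|\le B+3$ and $|J_t|\le b+3$.

(c) There are at most $2\cdot2^{\Lambda(30+12\log B)/B}$ skeletons.

*Proof.* (a) Suppose all $\Phi_t$ are true. The routes for $\Phi_t$ and $\Phi_{t+1}$ agree on $\beta_t$ and on its mark, so the routes join to a complete route. Any two consecutive sides belong to a common piece. Hence the marks form a marking, and Lemma 8 applies.

Conversely, take a complete route $\sigma_1,\sigma_2,\dots$ that has a marking. By Observation 9, we may mark each run with the running maximum of its left endpoints. Then $\lambda_u=\min F(a_u)$ for a side $a_u$ in the run of $\sigma_u$, and we can choose $a_u\in\{a_{u-1},\sigma_u\}$.

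Place a checkpoint at every $b$-th side and at every $B$-th $q$-side. Let $u_1<\dots<u_p$ be their positions, and put $u_0=0$. Then
$$p\le k/B+(k+m)/b\le3k/B .$$
Set $\beta_t=\sigma_{u_t}$ and $\alpha_t=a_{u_t}$. Conditions 1 and 2 hold by the choice of checkpoints.

For condition 3, write $\alpha_t=\sigma_v$. If $v>u_{t-1}$, this side lies between two cells of $\Gamma_t$. Otherwise $a_u$ has not changed since position $u_{t-1}$, so $\alpha_t=\alpha_{t-1}$. We thus have a skeleton, and the pieces of the marked route satisfy its predicates.

(b) For a fixed route, first check that each prescribed mark lies in its free interval. Then replace that interval by the single point, and apply Observation 9 to each run. This uses only elementary tests, and we can try all routes in time $2^{O(\Lambda)}$.

The tests involve the vertices of $\Gamma_t$ and the vertex of $\alpha_{t-1}$. The rectangle $\Gamma_t$ has at most $B+2$ vertices of $q$ and at most $b+2$ vertices of $s$.

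(c) Given the previous pair, $\beta_t$ lies in the $(B+1)\times(b+1)$ rectangle with lower corner $c_{t-1}$. This rectangle has fewer than $8b^2$ interior sides. The side $\alpha_t$ is one of these or equals $\alpha_{t-1}$. So there are at most $64b^4$ choices per pair, and at most $2(64b^4)^{3k/B}$ skeletons. The bound follows from $b\le B\cdot2m/k$ and $k\le\Lambda$. ∎

## 7 Data Structure

Consider a conjunction of predicates $\Phi_t$, each $(I_t,J_t)$-local. A *level* is a triple $(t,i,i')$ with $i,i'\in I_t$. Number the levels $1,\dots,K$.

At level $\ell=(t,i,i')$, the query defines the point $z_\ell=\varphi(q_i,q_{i'},\rho)$. A stored curve defines at most $\mu=\nu\max_t|J_t|^2$ affine functions, from its pairs of vertices indexed by $J_t$. A simplex *cuts* the curve at this level if one of these functions has non-constant sign on it.

**The tree.** Choose integers $r\ge2$ and $h\ge1$, and put
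$$R=C_D(r\mu)^D,\qquad T=\binom{K+h}{h}.$$
Each node has a label $(X,\ell,j)$ with $X\subseteq S$. The root has label $(S,1,0)$.

- If $j=h$, the node is a *residual leaf*.
- If $\ell=K+1$, it is a *table leaf*.
- Otherwise, apply Lemma 3 with $x=r\mu$ to the zero sets of the non-constant level-$\ell$ functions of $X$. This gives at most $R$ simplices. Each simplex $\Delta$ cuts a set $X_\Delta\subseteq X$ of at most $|X|/r$ curves. The node has one child $(X,\ell+1,j)$, and one child $(X_\Delta,\ell,j+1)$ for each $\Delta$.

**The query algorithm.** At an inner node, locate the simplex $\Delta$ containing $z_\ell$. Visit both $(X,\ell+1,j)$ and $(X_\Delta,\ell,j+1)$.

At a visited table leaf, let $\Delta_\ell$ be the simplex located at the ancestor where the path moved from level $\ell$ to level $\ell+1$. We call $(\Delta_1,\dots,\Delta_K)$ the *key* of the query at this leaf. A curve of the leaf is *settled* if, for every $\ell$, it is not cut by $\Delta_\ell$ at level $\ell$. For a settled curve, the key determines all signs, and hence the exact value of every $\Phi_t$.

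**Lemma 13.**

(a) A query visits fewer than $2T$ nodes. The tree has fewer than $2TR^h$ nodes.

(b) A residual leaf contains at most $n/r^h$ curves.

(c) Every curve belongs to a visited residual leaf or is settled at a visited table leaf. No curve is settled at two visited table leaves.

*Proof.* A root-to-leaf path stops after $K$ increments of $\ell$ or $h$ increments of $j$. There are $T$ such sequences of increments, since each extends uniquely to a monotone lattice path from $(0,0)$ to $(K,h)$. The visited nodes therefore form a full binary tree with $T$ leaves. Each of its nodes corresponds to at most $R^h$ nodes of the whole tree. This proves (a).

Each increment of $j$ shrinks the set by a factor of at least $r$, which proves (b).

For (c), follow a curve from the root. Go to $(X_\Delta,\ell,j+1)$ if the located simplex cuts the curve, and to $(X,\ell+1,j)$ otherwise. This path ends in a leaf of the required kind.

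For uniqueness, consider the node where the paths to two visited table leaves separate, and let $\Delta$ be the simplex located there. Membership in one leaf requires that $\Delta$ cuts the curve. Being settled at the other requires that it does not. ∎

**The tables.** Take $r=\lfloor n^{1/h}\rfloor+1$, so that all residual leaves are empty. For each table leaf and each key, store the list of settled curves for which all $\Phi_t$ are true, together with its length. Keep the keys in a trie with a balanced search tree at each node.

By Lemma 13, a query takes time $O(TK\log R)$ and finds at most $T$ disjoint lists. Their union is exactly the set of curves satisfying the conjunction.

**Theorem 14.** Fix $d$ and $\varepsilon>0$. There is a data structure with size and preprocessing time $(n2^\Lambda)^{O(1)}$ that answers

- emptiness queries in time $O(2^{\varepsilon\Lambda}\log n)$,
- reporting queries in time $O(2^{\varepsilon\Lambda}(\log n+\mathrm{out}))$, and
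- exact nearest-neighbor queries in time $O(2^{\varepsilon\Lambda}\log^2n)$.

In particular, if $\Lambda=O(\log n)$, then for every $\varepsilon>0$ polynomial preprocessing suffices for exact nearest-neighbor queries in time $O(n^\varepsilon)$.

*Proof.* By Lemma 12(c), we can choose a constant $B$ for which there are $O(2^{\varepsilon\Lambda/8})$ skeletons. Build one tree for each skeleton. By Lemma 12(b),
$$K\le(3k/B+1)(B+3)^2\le Ak$$
for a constant $A$, and $\mu=O((2m/k)^2)$.

Set $h=\lceil\theta k\rceil$ for a small constant $0<\theta\le1$. Then
$$T\le\big(e(1+A/\theta)\big)^{\theta k+1}=O(2^{\varepsilon k/8}),$$
because $\theta\log(e(1+A/\theta))\to0$ as $\theta\to0$.

Each table leaf has at most $R^K$ keys, so a tree has at most $2TR^{K+h}$ lists. Since $r\le2n^{1/h}$,
$$R^{K+h}\le\big(C_D(2\mu)^D\big)^{(A+1)k}\cdot n^{D(1+A/\theta)}=2^{O(\Lambda)}\,n^{O(1)}.$$
Each list can be computed in time $n2^{O(\Lambda)}$, and the cuttings take polynomial time. This proves the bounds on size and preprocessing.

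Querying all trees takes time
$$O\big(2^{\varepsilon\Lambda/4}\,k\log(nm)\big)=O\big(2^{\varepsilon\Lambda/2}\log n\big),$$
where we use $k\le\Lambda$ and $\log m\le\Lambda$. By Lemma 12(a), the union of the lists found is the query result. Each curve appears at most once per skeleton, and repetitions are removed by marking. This gives the bounds for emptiness and reporting.

For nearest neighbors we use parametric search. Let $\rho^*$ be the smallest distance. First test $\rho=0$. If $\rho^*>0$, maintain an interval $(\rho_0,\rho_1]$ containing $\rho^*$, initially $(0,\infty]$, and simulate the emptiness query for an unspecified $\rho\in(\rho_0,\rho_1)$.

The query depends on $\rho$ only through signs of constant-degree polynomials. At each such test, run an emptiness query at every root inside the interval and shrink the interval accordingly. The sign is then constant on the open interval, so the simulation can continue.

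At the end, the answer is the same throughout $(\rho_0,\rho_1)$. Since the answer changes at $\rho^*$, we have $\rho^*=\rho_1$. One more emptiness query returns a nearest neighbor. The total time is $O((2^{\varepsilon\Lambda/2}\log n)^2)$. ∎

Counting, and reporting in constant time per curve, require disjoint lists. We obtain them by using a single tree.

**Theorem 15.** Fix $d$. For every integer $1\le h\le k$, there is a data structure with size and preprocessing time $n^{O(k/h)}m^{O(k)}$ that answers counting queries in time $k^{O(h)}\log(nm)$. It answers reporting queries in $O(\mathrm{out})$ additional time and works on a pointer machine.

*Proof.* Use the single predicate $d_F(q,s)\le\rho$. Then $K=k^2$, $\mu=\nu m^2$, $R=n^{O(1/h)}m^{O(1)}$ and $T\le(k^2+1)^h$.

Store only keys that some query can produce. At a fixed table leaf, the key is determined by the linear conditions defining the simplices of $K$ cuttings. After substituting $\varphi$, these are $O(KR)$ polynomials of constant degree in the $dk+1$ variables of $(q,\rho)$. By Lemma 4, there are
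$$(2KR)^{O(k)}=n^{O(k/h)}m^{O(k)}$$
keys, and they can be listed within the same bound.

The tree has fewer than $2TR^h=n^{O(1)}m^{O(h)}$ nodes, and each list takes time $n\,m^{O(k)}$ to compute. A query finds disjoint lists in time $O(TK\log R)$, and either adds their lengths or traverses them. ∎

**Corollary 16.** Fix $d$, $\varepsilon>0$ and $c\ge1$. There is a $\delta>0$ with the following properties.

(a) If $2^\Lambda\le n^c$, then space $n^{1+\varepsilon}2^{O(\Lambda)}$ suffices for emptiness and nearest-neighbor queries in time $O(n^{1-\delta})$.

(b) If $m^k\le n^c$, then space $n^{1+\varepsilon}m^{O(k)}$ suffices for counting in time $O(n^{1-\delta})$ and for reporting in time $O(n^{1-\delta}+\mathrm{out})$ on a pointer machine.

*Proof.* Put $W=2^\Lambda$ in (a) and $W=m^k$ in (b). For (a), use Theorem 14 with parameter $1/(2c)$. For (b), use Theorem 15 with $h=\lceil\theta k\rceil$ and a small constant $\theta$.

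In both cases $k=O(\log n)$. So for some constant $a\ge1$, a group of $g\le n$ curves needs space $O((gW)^a)$ and query time $W^{1/(2c)}\log^{O(1)}n$, apart from the output.

Split $S$ into groups of size $g=\min\{n,\lceil n^{\varepsilon/a}W\rceil\}$ and query every group. The space is $n^{1+\varepsilon}W^{O(1)}$. The time, apart from the output, is $(n^{1-\varepsilon/a}+\sqrt n)\log^{O(1)}n$. ∎

## 8 Equivalence with Orthogonal Vectors

For curves of logarithmic complexity, each table can be replaced by an instance of OV. In the *Fréchet pair problem*, we are given two sets of $n$ curves and a radius $\rho$. We must decide whether some curve of the first set is within distance $\rho$ of some curve of the second.

**Theorem 17.** For every fixed $d\ge1$, the following are equivalent.

(i) There is a $\delta>0$ such that, for every $c$, OV in dimension $c\log n$ can be solved in time $O(n^{2-\delta})$.

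(ii) There is a $\delta>0$ such that, for every $c$, the Fréchet pair problem for real curves in $\mathbb R^d$ with $c\log n$ vertices can be solved in time $O(n^{2-\delta})$.

*Proof.* Assume (ii). Represent each vector of the first set by its set $A$ of zeros, and each vector of the second by its set $U$ of ones. Lemma 5 then gives (i).

Assume (i), with $\delta\le1/2$. Put $\eta=\delta/(8D+6)$, which does not depend on $c$. Let $k=m=\lceil c\log n\rceil$, so $\Lambda=k$.

Choose a constant $B$ for which there are $O(n^\eta)$ skeletons. Then $K=O(\log n)$ and $\mu=O(1)$. Next, choose a constant $0<\theta\le\eta$ so small that $h=\lceil\theta\log n\rceil$ satisfies
$$T=O(n^\eta)\qquad\text{and}\qquad(C_D\mu^D)^h=O(n^\eta).$$
Finally, take the constant $r=\lceil2^{3\eta/\theta}\rceil$. Then $n^{3\eta}\le r^h=O(n^{4\eta})$, the number $R$ is constant, and $R^h=O(n^{(4D+1)\eta})$.

For every skeleton, build the tree on the first set, without tables. Send all curves of the second set through the trees as queries. The trees have $O(n^{(4D+3)\eta})=O(n^{\delta/2})$ nodes in total, so this takes time $n^{1+\delta/2}\log^{O(1)}n$.

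At each visited residual leaf, compare the query directly with every stored curve, using [4]. A query visits $O(n^{2\eta})$ residual leaves, each with at most $n^{1-3\eta}$ curves. The total cost is $n^{2-\eta}\log^{O(1)}n$.

At each table leaf, form an OV instance. It has one coordinate for every predicate $\Phi_t$ and every choice of simplices for the levels belonging to $\Phi_t$. Its dimension is at most
$$(3k/B+1)\,R^{(B+3)^2}=O(\log n).$$
A stored curve has a one in a coordinate if one of the chosen simplices cuts it, or if the resulting signs make $\Phi_t$ false. A visiting query has, for each $t$, a single one in the coordinate given by its key.

Two such vectors are orthogonal exactly when the stored curve is settled and all $\Phi_t$ are true. By Lemma 12(a), every orthogonal pair is therefore a close pair. By Lemmas 12(a) and 13(c), every close pair is found at a residual leaf or gives an orthogonal pair at a table leaf.

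Each OV instance has at most $n$ vectors per set. Solving all of them takes time $O(n^{\delta/2}\cdot n^{2-\delta})$. The total time is $O(n^{2-\eta/2})$, and this exponent does not depend on $c$. ∎

Two questions remain open for $k=m=c\log n$ with a large constant $c$. Our structure has polynomial size, but the exponent grows with $c$, and we do not know whether near-linear size allows query time $n^{1-\delta(c)}$. Theorem 17 does not settle this, because its reduction needs an OV exponent that is independent of the dimension constant. We also do not know whether polynomial size allows polylogarithmic query time.
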